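\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem*{conj}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Small Minors, Independent Sets, and Fractional Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hadwiger's Conjecture asserts that a $k$-chromatic graph has a $k$-chromatic minor on $k$ vertices. It is now known to be false, even for the fractional chromatic number. We show that for every $\epsilon>0$ there is a constant $C$ such that every graph with fractional chromatic number $k$ has a minor with at most $Ck$ vertices, independence number at most $C$, and fractional chromatic number at least $(1-\epsilon)k$. We also show that if all minors of $G$ with at most $Ck$ vertices and independence number at most $C$ are $k$-colorable, then $k$ colors suffice for all but an $\epsilon$ fraction of the vertices of $G$, under any weighting. So the fractional and approximate forms of Hadwiger's problem reduce to graphs of bounded independence number, with asymptotically no loss.
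\end{abstract}

\section{Introduction}

In 1943, Hadwiger \cite{hadwiger} proposed the following (see \cite{seymour} for its history).
\begin{conj}
Every graph with chromatic number $k$ has a $K_k$ minor.
\end{conj}
Write $h(G)$ for the order of a largest complete minor of $G$ and $\chi_f(G)$ for its fractional chromatic number. As $|V(G)|/\alpha(G)\le\chi_f(G)\le\chi(G)$, the conjecture predicts that $h(G)$ bounds all three quantities. Duchet and Meyniel \cite{dm} proved $|V(G)|\le(2\alpha(G)-1)h(G)$. Balogh, Lenz, and Wu \cite{blw} lowered the coefficient of $h(G)$ by a term of order $\log\alpha(G)$. Fox \cite{fox} lowered it by a constant factor, and Balogh and Kostochka \cite{bk} reached $1.948\alpha(G)$. Reed and Seymour \cite{rs} proved $\chi_f(G)\le 2h(G)$. Norin and Steiner recently proved $\chi(G)=O(h(G))$, and Norin obtained $\chi(G)\le 3h(G)-2$; see Wood \cite{wood} for these results and a refinement.

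The conjecture itself was disproved by OpenAI \cite{openai}, using graphs with independence number two. Ryan (see \cite{wood}) showed that $\chi(G)/h(G)$ can approach $3/2$ for such graphs. Wood \cite{wood} conjectures that $\chi(G)\le\frac32h(G)$ for all graphs, and separately that $\chi_f(G)\le\frac32h(G)$. Both statements are known when $\alpha(G)\le 2$.

Seymour \cite{seymour} had expressed the belief that graphs with independence number two would decide Hadwiger's Conjecture. This raises a general question: is the worst behavior always found among graphs of bounded independence number? Our main result answers it for fractional coloring, up to a factor arbitrarily close to one.

\begin{theorem}\label{main}
For every $0<\epsilon<1/2$ there is a constant $C=(1/\epsilon)^{O(1/\epsilon)}$ with the following property. Every non-empty graph $G$ with $\chi_f(G)=k$ has a minor $H$ such that
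\[
|V(H)|\le Ck,\qquad \alpha(H)\le C,\qquad\text{and}\qquad \chi_f(H)\ge(1-\epsilon)k.
\]
\end{theorem}

The fractional Hadwiger Conjecture asks for a minor with $\alpha(H)=1$, and for small $\epsilon$ the examples of \cite{openai} rule this out. For ordinary coloring, the same proof gives the following.

\begin{theorem}\label{integral}
For every $0<\epsilon<1/2$ there is a constant $C=(1/\epsilon)^{O(1/\epsilon)}$ with the following property. Let $k$ be a positive integer. Suppose that every minor $H$ of $G$ with $|V(H)|\le Ck$ and $\alpha(H)\le C$ is $k$-colorable. Then for any non-negative weights on $V(G)$, some $k$-colorable induced subgraph of $G$ has at least a $1-\epsilon$ fraction of the total weight.
\end{theorem}

The closest earlier result is due to Delcourt and Postle \cite{dp}. They reduced the coloring of $K_t$-minor-free graphs to graphs on $O(t\log^4t)$ vertices, and Lin \cite{lin} improved this to $O(t\log^2t)$. Their reduction colors every vertex, but it loses a constant factor in the number of colors, so it cannot identify the best constant. Theorems~\ref{main} and~\ref{integral} lose only a factor $1-\epsilon$, and they reach linear order and bounded independence number. One consequence is the following.

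\begin{corollary}\label{cor}
Let $c_m$ be the supremum of $\chi_f(H)/h(H)$ over the non-empty graphs $H$ with $\alpha(H)\le m$. For large $m$, every non-empty graph $G$ satisfies
\[
\frac{|V(G)|}{\alpha(G)}\le\chi_f(G)\le\left(c_m+O\!\left(\frac{\log\log m}{\log m}\right)\right)h(G),
\]
where the implied constant is absolute.
\end{corollary}

We do not determine the best constant, and our results do not by themselves improve the numerical bounds of \cite{bk} or \cite{rs}. We also leave open whether Theorem~\ref{main} holds with $\chi$ in place of $\chi_f$.

Graphs are finite and simple, and logarithms have base two. A vertex set is \textbf{connected} if it is non-empty and induces a connected graph. Two disjoint vertex sets \textbf{touch} if some edge joins them. A \textbf{weight function} is a map $w:V(G)\to\mathbb R^{\ge0}$, and $w(A)=\sum_{v\in A}w(v)$. A \textbf{fractional $k$-coloring} gives each vertex a finite union of subintervals of $[0,k)$ of total length one, so that adjacent vertices get disjoint sets. The least possible $k$ is $\chi_f(G)$. By linear programming duality, $\chi_f(G)$ is also the maximum of $w(V(G))$ over the weight functions that give every independent set weight at most one.

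The proofs of Theorems~\ref{main} and~\ref{integral} rely on two known results.

\begin{theorem}[Duchet and Meyniel \cite{dm}]\label{dmthm}
Every non-empty graph $H$ satisfies $|V(H)|\le(2\alpha(H)-1)h(H)$.
\end{theorem}

\begin{theorem}[Alon, Seymour, and Thomas \cite{ast}]\label{astthm}
Every $n$-vertex graph with no $K_t$ minor has a set of at most $t^{3/2}\sqrt n$ vertices whose deletion leaves no component with more than $2n/3$ vertices.
\end{theorem}

The arguments of \cite{blw,dm,rs} give up as much as half of the weight in order to contract $G$ to a chordal graph, which consists of cliques glued along cliques. Our algorithm gives up only a small fraction of the weight. Apart from vertices that can be colored greedily, it produces graphs on $O(h(G))$ vertices glued along cliques.

The algorithm has three operations: contracting a star, merging, and breaking. Contracting a star with independent leaves goes back to Dirac \cite{dirac} and was used recently by Liu and Luo \cite{ll}. Merging turns cutsets into cliques, as in the work of Dirac \cite{dirac} and of Kawarabayashi and Yu \cite{ky} on contraction-critical graphs. Breaking follows the separator algorithms of \cite{ast} and of Plotkin, Rao, and Smith \cite{prs}, together with the idea of assembling a complete minor from many smaller ones \cite{dp,nps}. The main point is that breaking is effective as soon as $|V(G)|/h(G)$ exceeds an absolute constant.

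Section~2 defines the operations and one round of the algorithm. Section~3 shows that breaking can be carried out cheaply. Section~4 analyzes the rounds and proves the results above.

\section{Definition of the algorithm}

Fix a non-empty graph $G$ and let $h=h(G)$. An \textbf{instance} is a triple $(F,K,w)$, where $F$ is a minor of $G$, the set $K$ is a possibly empty clique of $F$, and $w$ is a weight function on $F$ that vanishes on $K$. The vertices of $K$ will never be discarded. The \textbf{size} of the instance is $|V(F)|/h$. A round of the algorithm replaces one large instance by several much smaller ones.

Let $(F,K,w)$ be an instance with $n$ vertices, size $N=n/h\ge N_0$, and $w(V(F))=1$. Here $N_0$ is a sufficiently large absolute constant. Put
\[
a=N^{1/100},\quad s=\lceil a^3\rceil,\quad r=\lceil a^{11}\rceil,\quad
\gamma=(\log N)^{-2},\quad \ell=\lceil(\log N)^4\rceil,\quad \lambda=(\log N)^6.
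\]
We freely use inequalities between these parameters that hold for all large $N$.

During the round we maintain a minor $F'$ of $F$, obtained by deleting vertices and contracting edges. Each vertex of $F'$ is either a \textbf{hub} or \textbf{light}. Each vertex $z$ of $F'$ has a \textbf{core}, which is an independent set of $F$ contained in the set contracted to $z$. A light vertex $v$ is always a vertex of $F$, and its core is $\{v\}$. A vertex of $F$ that lies in no core is \textbf{discarded}.

\subsection{Operations used in the algorithm}

\textbf{Contracting a star:} Take an induced $K_{1,s}$ whose vertices are all light, and contract it to a new hub. The core of the hub is the set of leaves, and the center is discarded.

\medskip

\noindent\textbf{Merging:} Take two distinct non-adjacent hubs joined by a path with at most $\ell$ internal vertices, all of them light. Contract the path to one hub. Its core is the union of the two old cores, which is independent because the hubs were non-adjacent. The internal vertices are discarded.

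\medskip

Breaking is used once neither of these operations is available. Let $J$ be the graph induced by the light vertices at that time, and put $\mu(v)=w(v)+1/n$ for $v\in V(J)$. A non-empty set $D\subseteq V(J)$ is \textbf{narrow} if any two of its vertices are joined in $J[D]$ by a path with at most $\ell$ vertices. Put
\[
q=\left\lceil\frac{h}{8as}\right\rceil\qquad\text{and}\qquad b=\left\lceil\frac{h+1}{r}\right\rceil.
\]
A \textbf{cluster} is a family of $q$ disjoint, pairwise touching, connected subsets of $V(J)$, each with at most $4s$ vertices. These subsets are its \textbf{cells}. A \textbf{group} is a family of $r$ clusters whose $rq$ cells are pairwise disjoint.

While breaking, we shrink a current set $U$, create groups, and assign connected sets called \textbf{branch sets} to the groups. A cell is \textbf{live} if it is contained in $U$. A cluster or a group is \textbf{live} if one of its cells is live. A group is \textbf{full} once $b$ branch sets have been assigned to it.

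\medskip

\noindent\textbf{Breaking $A$:} Let $A\subseteq V(J)$. Start with $U=A$ and no groups. As long as $U\ne\emptyset$, carry out the first of the following steps that applies.

\begin{itemize}
\item Step (a): If some $v\in U$ has fewer than $h/a$ neighbors in $U$, remove $v$ from $U$ and call it \textbf{postponed}. It remains in $F'$.

\item Step (b): If $U$ is not narrow, choose a narrow set $B\subseteq U$ such that
\begin{equation}\label{ball}
\mu(B)\le\mu(U)/2\qquad\text{and}\qquad\mu(\partial B)\le\gamma\mu(B),
\end{equation}
where $\partial B$ is the set of vertices of $U-B$ with a neighbor in $B$. Output $B$, discard $\partial B$, and remove both sets from $U$.

\item Step (c): If $|U|\le n/a$, output $U$ and stop.

\item Step (d): If there is no live group that is not full, create a group whose cells lie in $U$ and avoid all cells of the live groups. Now let $\Gamma$ be the live group that is not full. Choose one live cell from each live cluster of $\Gamma$, and one live cell from each other live group. Join one of the chosen cells to each of the others by a path in $J[U]$ with at most $\ell$ vertices. Let $T$ be the union of the chosen cells and these paths. Assign $T$ to $\Gamma$ as a branch set, discard $T$, and remove it from $U$.
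\end{itemize}

Vertices discarded while breaking are deleted from $F'$. Since $U$ only shrinks, a cell that stops being live never becomes live again. Hence the group $\Gamma$ in Step (d) is unique. Section~3 shows that the choices in Steps (b) and (d) are possible.

\subsection{One round of the algorithm}

\begin{itemize}
\item Step 1: Let $m=\lfloor\log a/\log\lambda\rfloor$. Among the numbers $a\lambda^j/n$ with $0\le j<m$, choose $\tau$ so that the set $\{v:\tau\le w(v)<\lambda\tau\}$ has the least weight. Discard this set and let $F'$ be the remaining graph. The hubs are the vertices of $K$ and the vertices of weight at least $\lambda\tau$. All other vertices of $F'$ are light. Each vertex is its own core.

\item Step 2: Contract stars for as long as possible.

\item Step 3: Merge hubs for as long as possible. Let $Z$ be the resulting set of hubs, and let $J$ be the graph induced by the remaining light vertices.

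\item Step 4: If $h<r$, discard at most $n/a^3$ vertices of $J$ so that each component of the rest of $J$ has at most $n/a$ vertices.

\item Step 5: Break the set of all vertices of $J$ that have not been discarded. Whenever an output set has more than $n/a$ vertices, break it in its turn. Let $D_1,\dots,D_t$ be the output sets with at most $n/a$ vertices.

\item Step 6: Let $F_0=F'[Z]$, and let $K_0$ be the set of hubs whose cores meet $K$. Let $w_0$ vanish on $K_0$ and give every other hub the weight of its core. For $1\le i\le t$, let $K_i$ be the set of hubs with a neighbor in $D_i$, and let $F_i=F'[D_i\cup K_i]$. Let $w_i$ vanish on $K_i$ and agree with $w$ on $D_i$. Return the triples $(F_i,K_i,w_i)$ for $0\le i\le t$.
\end{itemize}

Note that $a/n\le\tau\le a^2/n$, and that light vertices have weight less than $\tau$. Therefore
\begin{equation}\label{mu}
\mu(V(J))\le2\qquad\text{and}\qquad \frac1n\le\mu(v)\le\frac{2a^2}{n}\quad\text{for all }v\in V(J).
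\end{equation}
Steps 2 and 3 do not change the edges between vertices that stay light, so $J$ has no induced $K_{1,s}$. Also $h(J)\le h$, because $J$ is a minor of $G$.

Most of the work goes into the next lemma.

\begin{lemma}\label{breaklemma}
Steps 4 and 5 can be carried out. The vertices they discard have total weight at most $5/\log N$.
\end{lemma}

\section{Analysis of the operations}

\subsection{Some properties of breaking}

\begin{lemma}\label{balllemma}
The set $B$ required in Step (b) exists.
\end{lemma}

\begin{proof}
For $v\in U$, let $B_j(v)$ be the set of vertices at distance at most $j$ from $v$ in $J[U]$. Step (a) does not apply, so $\mu(B_1(v))\ge h/(an)=1/(aN)$. Since $(1+\gamma)^{\lfloor\ell/3\rfloor}>2aN$ and $\mu(U)\le2$, there is an integer $j(v)$ with $1\le j(v)\le\ell/3$ and
\[
\mu(B_{j(v)+1}(v))\le(1+\gamma)\mu(B_{j(v)}(v)).
\]
The ball $B_{j(v)}(v)$ satisfies the second inequality in \eqref{ball}. It is narrow, since any two of its vertices can be joined through $v$.

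As $U$ is not narrow, it has vertices $u$ and $v$ whose distance in $J[U]$ is at least $\ell$, possibly infinite. The balls $B_{j(u)}(u)$ and $B_{j(v)}(v)$ are disjoint, so one of them also satisfies the first inequality.
\end{proof}

For the rest of this subsection we assume $h\ge r$ and consider the breaking of a single set $A$. The assumption gives
\begin{equation}\label{qb}
\frac{h}{8as}\le q\le\frac{h}{4as}\qquad\text{and}\qquad b\le\frac{2h}{r}.
\end{equation}

\begin{lemma}\label{livelemma}
At every stage, fewer than $r$ groups are both live and full. In particular, at most $r$ groups are live.
\end{lemma}

\begin{proof}
The branch sets are connected. They are pairwise disjoint, because each is removed from $U$ when it is formed. We show that any two branch sets $T'$ and $T$ assigned to currently live groups touch.

Say $T'$ was formed first and was assigned to $\Gamma'$. The group $\Gamma'$ is live now, so it was live when $T$ was chosen. Whether or not $T$ was assigned to $\Gamma'$, Step (d) put into $T$ a cell of some cluster $\mathcal Q$ of $\Gamma'$ that was live at that time. Then $\mathcal Q$ was also live when $T'$ was chosen. Since $T'$ took a cell from every live cluster of $\Gamma'$, it too contains a cell of $\mathcal Q$. These two cells are distinct, so they touch.

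Thus $r$ groups that are live and full would give a complete minor of $J$ of order $rb>h$, which is impossible. At most one live group is not full.
\end{proof}

\begin{lemma}\label{stepd}
Step (d) can be carried out whenever it is reached, and the resulting branch set has at most $10rs$ vertices.
\end{lemma}

\begin{proof}
When Step (d) is reached, $U$ is narrow, $|U|>n/a=a^{99}h$, and $J[U]$ has minimum degree at least $h/a$. Every neighborhood in $J$ has independence number less than $s$. By Theorem~\ref{dmthm}, the maximum degree of $J$ is at most $2sh$.

Suppose a new group is needed. Then all live groups are full, so there are fewer than $r$ of them. We choose the new clusters one at a time. Let $O$ be the union of the cells of the live groups and the new cells chosen so far. By \eqref{qb},
\[
|O|\le r^2\cdot q\cdot4s\le r^2h/a.
\]
The number of vertices with at least $h/(2a)$ neighbors in $O$ is therefore at most
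\[
\frac{2sh\,|O|}{h/(2a)}\le4sr^2h<a^{99}h.
\]
So some $v\in U$ has a set $Q$ of at least $h/(2a)$ neighbors in $U-O$.

Since $\alpha(J[Q])<s$, Theorem~\ref{dmthm} gives at least $|Q|/(2s)$ disjoint, pairwise touching, connected subsets of $Q$. At most $|Q|/(4s)$ of them have more than $4s$ vertices. At least $|Q|/(4s)\ge h/(8as)$ remain, and $q$ of these form the next cluster. Hence the new group exists.

The paths in Step (d) exist because $U$ is narrow. By Lemma~\ref{livelemma}, at most $2r$ cells are chosen, so $|T|\le2r(4s+\ell)\le10rs$.
\end{proof}

\begin{lemma}\label{volume}
The branch sets formed while breaking $A$ have at most $|A|/a^3$ vertices in total.
\end{lemma}

\begin{proof}
We may assume $|A|>a^{99}h$, since otherwise Step (d) is never reached.

Every live cell belongs to a live group, and new cells avoid the cells of the live groups. So the live cells are pairwise disjoint at all times. When a cell stops being live, charge it to one of its vertices that leaves $U$ at that step. A vertex leaves $U$ at most once, and it lies in at most one live cell just before it does. Hence no vertex is charged twice.

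A group that is no longer live accounts for $rq$ charges. By Lemma~\ref{livelemma}, at most $|A|/(rq)+r$ groups are ever created. Each receives at most $b$ branch sets, which together have at most $10rsb\le20sh$ vertices. By \eqref{qb}, the total is at most
\[
20sh\left(\frac{|A|}{rq}+r\right)\le\frac{160as^2}{r}|A|+20rsh\le\frac{640}{a^4}|A|+80a^{14}h\le\frac{|A|}{a^3}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{breaklemma}}

First suppose $h<r$. Then $J$ has no $K_r$ minor. Apply Theorem~\ref{astthm} to every component with more than $n/a$ vertices, delete the separators, and repeat. Each stage treats fewer than $a$ components, and there are at most $\lceil\log_{3/2}a\rceil$ stages. Since $\sqrt n\ge\sqrt N=a^{50}$, the number of deleted vertices is at most
\[
a\lceil\log_{3/2}a\rceil\, r^{3/2}\sqrt n\le a^{18}\sqrt n\le n/a^3.
\]
So Step 4 is possible, and by \eqref{mu} it discards $\mu$-weight at most $2/a$. Afterwards every narrow set has at most $n/a$ vertices, so Step (d) is never reached.

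If $h\ge r$, then Lemma~\ref{stepd} shows that Step (d) is possible. In both cases Lemma~\ref{balllemma} shows that Step (b) is possible. Every step shrinks $U$ or stops, so each breaking terminates.

Consider the breaking of a set $A$. The sets $B$ output in Step (b) are disjoint, so Step (b) discards $\mu$-weight at most $\gamma\mu(A)$ in total. By Lemma~\ref{volume} and \eqref{mu}, Step (d) discards $\mu$-weight at most
\[
\frac{2a^2}{n}\cdot\frac{|A|}{a^3}\le\frac2a\,\mu(A)\le\gamma\mu(A).
\]

Give the first set broken in Step 5 generation $1$, and give the outputs of a set of generation $g$ generation $g+1$. An output that is broken again has more than $n/a$ vertices, so it comes from Step (b). By \eqref{ball} and \eqref{mu}, such a set $A$ of generation $g$ satisfies $1/a<\mu(A)\le2^{2-g}$. Thus sets are broken in at most $2+\log a\le\log N$ generations.

Sets of the same generation are disjoint, so each generation discards $\mu$-weight at most $2\gamma\mu(V(J))\le4\gamma$. The total for Steps 4 and 5 is at most $2/a+4\gamma\log N\le5/\log N$. Since $w\le\mu$, the lemma follows. \qed

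\section{The analysis of the algorithm}

Let $p$ denote either $\chi$ or $\chi_f$. We use three properties of $p$.
\begin{itemize}
\item[P1:] If there is a map $V(H)\to V(H')$ that sends edges to edges, then $p(H)\le p(H')$.
\item[P2:] If $H=H_1\cup H_2$ and $H_1\cap H_2$ is a complete graph, possibly with no vertices, then $p(H)=\max\{p(H_1),p(H_2)\}$.
\item[P3:] If $v$ has degree $d$ in $H$, then $p(H)\le\max\{p(H-v),d+1\}$.
\end{itemize}
For P1, pull a coloring back along the map. For P2, permute the colors of $H_2$ so that the two colorings agree on the common clique; in the fractional case, cut $[0,k)$ into finitely many intervals and rearrange them. For P3, color $v$ last.

Put $\delta(x)=\log\log x/\log x$, which is decreasing for $x\ge N_0$. We first describe the effect of one round.

\begin{lemma}\label{round}
The triples $(F_i,K_i,w_i)$ returned by a round have the following properties.
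\begin{itemize}
\item[(i)] They are instances of size at most $N^{0.995}$, and $\sum_iw_i(V(F_i))\le1$.
\item[(ii)] Given sets $X_i\subseteq V(F_i)-K_i$ for $0\le i\le t$, there is a set $X\subseteq V(F)-K$ with
\[
w(X)\le1300\,\delta(N)+\sum_iw_i(X_i)
\]
and
\[
p(F-X)\le\max\left\{(1+N^{-1/100})h,\ \max_i p(F_i-X_i)\right\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The vertices of $K$ are never discarded. They are pairwise adjacent, so they lie in distinct cores and $K_0$ is a clique.

For $i\ge1$ the set $D_i$ is narrow. So any two hubs of $K_i$ are joined by a path with at most $\ell$ internal vertices, all in $D_i$. No merging was possible after Step 3, so the two hubs are adjacent. Thus $K_i$ is a clique. Each $F_i$ is a minor of $G$, so each triple is an instance.

Step 1 creates at most $h+1/(\lambda\tau)$ hubs, and Step 2 creates at most $n/s$ more. The number of hubs is therefore never more than
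\begin{equation}\label{hubs}
h+\frac1{\lambda\tau}+\frac ns\le\frac{3n}{a}.
\end{equation}
Also $|V(F_i)|\le n/a+h$ for $i\ge1$. Hence all the sizes are at most $3N^{0.99}\le N^{0.995}$. The cores are disjoint and $w_i$ vanishes on $K_i$, so $\sum_iw_i(V(F_i))\le1$. This proves (i).

For (ii), we first add up the discarded weight. In Step 1 the $m$ candidate sets are disjoint, so the chosen one has weight at most $1/m\le1200\,\delta(N)$. Step 2 discards weight at most $\tau n/s\le1/a$. Each merging removes one hub and discards weight at most $\ell\tau$. By \eqref{hubs}, Step 3 discards weight at most
\[
\ell\tau\left(h+\frac1{\lambda\tau}+\frac ns\right)\le\ell\left(\frac{a^2}{N}+\frac1\lambda+\frac1a\right)\le\frac1{\log N}.
\]
With Lemma~\ref{breaklemma}, the total is at most $1300\,\delta(N)$.

Let $X'=\bigcup_iX_i$. Let $X$ consist of the discarded vertices and the cores of the vertices of $X'$. Then $X$ avoids $K$ and has the required weight. Let $F'$ be the graph at the end of the round, and send each vertex of $F-X$ to the vertex of $F'-X'$ whose core contains it. Cores are independent, so this map sends edges to edges. By P1, it is enough to bound $p(F'-X')$.

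At every stage of Step 5, the current set $U$, the sets waiting to be broken, and the sets $D_i$ already produced are pairwise non-touching. This is because Step (b) discards $\partial B$ when it splits off $B$. In particular, no two of the sets $D_i$ touch. Put
\[
F''=F'[Z\cup D_1\cup\dots\cup D_t]-X'.
\]
This graph is obtained from $F_0-X_0$ by gluing on each $F_i-X'$ with $i\ge1$ along the clique $K_i-X_0$. By P1 and P2, $p(F'')\le\max_ip(F_i-X_i)$.

The remaining vertices of $F'-X'$ are the postponed ones. Add them to $F''$ in the reverse of the order in which they were postponed, and consider the moment when $v$ is added. By the non-touching property, every light neighbor of $v$ that is already present was in $U$ when $v$ was postponed. So there are fewer than $h/a$ such neighbors.

The hubs adjacent to $v$ are pairwise adjacent, since otherwise two of them could have been merged through $v$. Together with $v$ they form a clique in a minor of $G$, so there are at most $h-1$ of them. Thus $v$ has degree at most $h/a+h-1$ when it is added, and P3 completes the proof.
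\end{proof}

The sizes fall quickly enough that the losses from all rounds have a small sum.

\begin{theorem}\label{iterate}
Let $M\ge N_0$, and let $k_0$ be the maximum of $p(H)$ over the minors $H$ of $G$ with at most $Mh$ vertices. For every instance $(F,K,w)$ there is a set $X\subseteq V(F)-K$ with
\[
w(X)\le10^8\,\delta(M)\,w(V(F))\qquad\text{and}\qquad p(F-X)\le\max\{k_0,(1+M^{-1/100})h\}.
\]
\end{theorem}

\begin{proof}
Let $\beta=200/199$, and put
\[
M_j=M^{\beta^j}\qquad\text{and}\qquad e_j=1300\sum_{0\le i<j}\delta(M_i).
\]
We prove by induction on $j$ that the statement holds for instances of size at most $M_j$, with $e_j$ in place of $10^8\delta(M)$. For $j=0$, take $X=\emptyset$.

Let $j\ge1$. We may assume that the size $N$ satisfies $M_{j-1}<N\le M_j$. If $w$ is identically zero, take $X=V(F)-K$, so that $p(F-X)=|K|\le h$. Otherwise, scale $w$ to have total one and run a round.

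By Lemma~\ref{round}(i), the returned instances have size at most $N^{0.995}\le M_{j-1}$. The induction hypothesis gives sets $X_i$ for them with $\sum_iw_i(X_i)\le e_{j-1}$. Lemma~\ref{round}(ii) then gives a set $X$ that satisfies the required bound on $p(F-X)$ and has
\[
w(X)\le1300\,\delta(N)+e_{j-1}\le e_j.
\]

Finally, $\delta(M_i)\le(i+1)\beta^{-i}\delta(M)$ and $\sum_{i\ge0}(i+1)\beta^{-i}=200^2$. Hence $e_j\le10^8\delta(M)$ for all $j$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{main} and~\ref{integral}]
Let $\eta=\epsilon/2$. Choose $M\ge N_0$ with $10^8\delta(M)\le\eta$ and $M^{-1/100}\le\eta$. This is possible with $\log M=O(\epsilon^{-1}\log\epsilon^{-1})$. Put $C=M/\eta$.

Let $k^*$ be the maximum of $p(H)$ over the minors $H$ of $G$ with $|V(H)|\le Mh$ and $\alpha(H)\le C$. The minor $K_h$ shows that $k^*\ge h$.

Given any minor with at most $Mh$ vertices, repeatedly delete an independent set with more than $C$ vertices until none is left. There are at most $Mh/C=\eta h$ deletions, and each lowers $p$ by at most one. Hence $k_0\le k^*+\eta h$. Applying Theorem~\ref{iterate} to $(G,\emptyset,w)$, we find for every weight function $w$ a set $X$ with
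\begin{equation}\label{final}
w(X)\le\eta\,w(V(G))\qquad\text{and}\qquad p(G-X)\le(1+\eta)k^*.
\end{equation}

For Theorem~\ref{main}, let $p=\chi_f$ and $k=\chi_f(G)$. If $h\ge k$, take $H=K_{\lceil k\rceil}$. Otherwise, choose $w$ with $w(V(G))=k$ so that every independent set has weight at most one. By duality and \eqref{final},
\[
(1-\eta)k\le w(V(G)-X)\le\chi_f(G-X)\le(1+\eta)k^*.
\]
So $k^*\ge(1-\epsilon)k$. A minor attaining $k^*$ has at most $Mh\le Ck$ vertices and independence number at most $C$.

For Theorem~\ref{integral}, we may assume $G$ is non-empty, and we let $p=\chi$. The hypothesis excludes a $K_{k+1}$ minor, so $h\le k$. Then $Mh\le Ck$, and the hypothesis gives $k^*\le k$. By \eqref{final}, the graph $G-X$ has a coloring with at most $(1+\eta)k$ colors. Its $k$ heaviest color classes carry at least a fraction $(1-\eta)/(1+\eta)\ge1-\epsilon$ of the total weight.
\end{proof}

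\begin{proof}[Proof of Corollary~\ref{cor}]
For large $m$, we can choose $\epsilon=O(\log\log m/\log m)$ so that the constant in Theorem~\ref{main} satisfies $C\le m$. The resulting minor $H$ gives
\[
(1-\epsilon)\chi_f(G)\le\chi_f(H)\le c_mh(H)\le c_mh(G).
\]
Since $c_m\le2$ by \cite{rs}, we have $c_m/(1-\epsilon)\le c_m+4\epsilon$.
\end{proof}

\end{document}
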